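\documentclass[leqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbf E}
\newcommand{\pr}{\mathbf P}
\newcommand{\ve}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\quad}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\title{Random integers, Kronecker approximation and atoms of measures:\\
a short proof of the theorems of Kahane and Katznelson}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{quote}\small
Abstract. Let $\Lambda$ contain each positive integer $n$ independently with
probability $\varpi_n$. Kahane and Katznelson showed that $\Lambda$ is a.s.\ a
Sidon set, not dense in the Bohr group, when $n\varpi_n$ is bounded, and a.s.\
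a dense set of analyticity when $n\varpi_n\to\infty$. We obtain the first pair
of conclusions from one first moment, and the second pair from one estimate of
a random trigonometric polynomial in one variable.
\end{quote}

\begin{center}Version fran\c caise abr\'eg\'ee\end{center}

Nous red\'emontrons les deux th\'eor\`emes de \cite{KK}. Lorsque $n\varpi_n$
est assez petit, le poids total des relations lin\'eaires dans $\Lambda$ a une
esp\'erance finie. Il en r\'esulte une approximation \`a la Kronecker qui,
apr\`es d\'ecoupage, donne la propri\'et\'e de Sidon et la non-densit\'e d\`es
que $n\varpi_n$ est born\'e. Lorsque $n\varpi_n\to\infty$, les atomes d'une
mesure sur le cercle se lisent sur ses coefficients de Fourier index\'es par
$\Lambda$. L'analyticit\'e et la densit\'e s'en d\'eduisent sans autre recours
aux probabilit\'es.

\begin{center}-----------------\end{center}

This note follows that of Kahane and Katznelson \cite{KK}, which continued the
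study of random selections begun in \cite{KM} and \cite{Ka}. The theorems are
theirs. Our purpose is to give simpler proofs, with all details.

Given numbers $w_n\ge0$ $(n\ge1)$, put $\varpi_n=1-e^{-w_n}$. Take independent
zero-one variables $\beta_n$ with $\E\beta_n=\varpi_n$, and let
$\Lambda=\{n:\beta_n=1\}$. As $\frac12\min(w_n,1)\le\varpi_n\le w_n$, each
hypothesis below implies the same one for $\varpi_n$.

\begin{theorem}
Suppose that $nw_n$ is bounded. With probability one, $\Lambda$ is a Sidon set
and its closure is not the whole Bohr group $\B$.
\end{theorem}

\begin{theorem}
Suppose that $nw_n\to\infty$. With probability one, $\Lambda$ is a set of
analyticity (in particular not a Sidon set) and its closure is $\B$.
\end{theorem}

These statements settle, for such random sets, two classical questions: whether
every non-Sidon set is a set of analyticity, and whether a Sidon set can be
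dense in $\B$. We say nothing here about arbitrary sets.

We write $\T=\R/\Z$, $e(t)=e^{2\pi it}$, and $|t|$ for the distance from
$t\in\T$ to $0$. Measures on $\T$ are complex, $\|\mu\|$ is the total variation,
and $\hat\mu(n)=\int e(-nt)\,d\mu(t)$. The \emph{tails} of $\Lambda$ are the
sets $\Lambda_{>N}=\Lambda\cap(N,\infty)$.

The algebra $A(\Lambda)$ consists of the restrictions to $\Lambda$ of the
sequences $\hat g$, $g\in L^1(\T)$. The Sidon property,
$A(\Lambda)=c_0(\Lambda)$, is equivalent by duality \cite[5.7.3]{Ru} to the
existence of a constant $C$ such that
\begin{equation}\label{sidon}
\sum|a_\lambda|\le C\|P\|_\infty\quad\text{for every polynomial }
P(t)=\sum_{\lambda\in\Lambda}a_\lambda e(\lambda t).
\end{equation}
A function $F$, defined on a real neighborhood of $0$, \emph{operates} if
$F\circ\varphi\in A(\Lambda)$ for each $\varphi\in A(\Lambda)$ with values in
that neighborhood. No regularity of $F$ is assumed. When every such $F$ is
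analytic near $0$, $\Lambda$ is a \emph{set of analyticity}. It is then not a
Sidon set, since $x\mapsto|x|$ operates in $c_0$.

The compact group $\B$ is the dual of the discrete circle. It contains $\Z$ as a
dense subgroup, and its characters extend the functions $n\mapsto e(nt)$,
$t\in\T$.

\head{Scheme of the proofs.}
In \cite{KK} each of the four conclusions has its own probabilistic argument:
quasi-independence for the Sidon property, an $L^2$-bounded martingale for
non-density, pseudomeasure estimates for analyticity (after regularizing the
$w_n$), and a hitting theorem in every torus $\T^s$ for density. Here
Propositions 1 and 2 replace the four.

The splitting into thin pieces and the product of triangle functions are taken
from \cite{KK}. The change is to expand that product, as Bohr and Jessen
\cite{BJ} do with Fej\'er kernels in proving Kronecker's theorem, and to bound
the error by a weighted count of relations. The count is modeled on the one for
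coefficients $0,\pm1$ in \cite[Lemma 2.1]{LQR}. Since the bound holds for all
phases at once, it yields both halves of Theorem 1, with no martingale and no
second moment.

Proposition 2 is a variant of Bourgain's theorem that $\Lambda$ is a.s.\
uniformly distributed in $\B$ if $\varpi_n$ decreases and $n\varpi_n\to\infty$
(\cite[Prop.~8.2]{Bo}; see \cite[Theorem 1.10]{LQR}). We prove it by the method
of Salem and Zygmund \cite{SZ}. Giving $n$ the weight $1/(n\varpi_n)$ makes the
mean explicit and removes any need for regularity. The recovery of atoms by
averaging goes back to Wiener, and it is well known that uniform distribution
gives density (see \cite{LQR}). The point here is that it also gives the exact
norms of the exponentials needed for analyticity.

Kahane and Katznelson returned to these random sets in \cite{KK1}, and to their
uniform distribution in \cite{KK2}. I have not been able to consult those two
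texts. The comparison above is therefore with \cite{KK}, and I claim no priority
for the use of uniform distribution in Theorem 2, or for the final remarks.

\head{Proof of Theorem 1.}
We begin with small probabilities.

\begin{proposition}
Let $0<\ve<\frac12$ and $\varpi_n\le\ve/n$ for all $n$. Almost surely some tail
$T$ of $\Lambda$ has this property: for every family
$(\theta_\lambda)_{\lambda\in T}$ in $\T$ there is $t\in\T$ with
\begin{equation}\label{kron}
|\lambda t-\theta_\lambda|\le\ve\qquad(\lambda\in T).
\end{equation}
\end{proposition}

\begin{proof}
Let $f(t)=\ve^{-1}(1-|t|/\ve)^+$. Then $\hat f\ge0$, $\hat f(0)=1$, and
$\sum_{k\ne0}\hat f(k)=f(0)-1=(1-\ve)/\ve$. A \emph{relation} is a nonzero,
finitely supported sequence of integers $c=(c_n)_{n\ge1}$ with $\sum nc_n=0$.
Its \emph{weight} is $\prod_n\hat f(c_n)$. Let $R_N$ be the total weight of the
relations supported in $\Lambda_{>N}$, so that
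\[
\E R_0=\sum_c\ \prod_{l:\,c_l\ne0}\varpi_l\hat f(c_l).
\]
The support of a relation has at least two points. Call the last two $n<m$. Then
$\varpi_m\le\ve/n$, and $m$ is determined by $c_1,\dots,c_n$ and the value of
the last nonzero coefficient. Summing freely over these $n+1$ integers, of which
the last two are nonzero, we get
\[
\E R_0\le\sum_{n\ge1}\Bigl(\frac{1-\ve}{n}\Bigr)^2
\prod_{l<n}\Bigl(1+\frac{1-\ve}{l}\Bigr)
\le\sum_{n\ge1}\frac{(en)^{1-\ve}}{n^2}<\infty .
\]
Thus a.s.\ $R_0<\infty$, and then $R_N\to0$. Choose $N$ with $R_N<1$ and put
$T=\Lambda_{>N}$. For any phases and any finite $E\subset T$, expanding each
factor in its Fourier series gives
\[
\int_\T\prod_{\lambda\in E}f(\lambda t-\theta_\lambda)\,dt\ \ge\ 1-R_N>0 .
\]
Indeed $c=0$ contributes $1$, a relation supported in $E$ contributes a term
whose modulus is its weight, and all other terms integrate to $0$. So the closed
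sets $\{t:|\lambda t-\theta_\lambda|\le\ve\}$, $\lambda\in T$, have the finite
intersection property, and by compactness they have a common point.
\end{proof}

Now let $\varpi_n\le\alpha/n$, and fix an integer $K\ge\max(2,16\alpha)$. Color
the positive integers with $K$ equally likely colors, independently of each
other and of $\Lambda$. The points of $\Lambda$ having one of two given colors
form a random set with probabilities $2\varpi_n/K\le1/(8n)$. By Proposition 1,
a.s.\ some tail of $\Lambda$ has a partition
\[
\Lambda_{>N}=T_1\cup\dots\cup T_K
\]
such that \eqref{kron} can be solved on each $T_i\cup T_j$, with $\ve=\frac18$
and arbitrary phases.

Take all phases equal to $\frac12$ on $T_i$. We obtain a character whose real
part is negative on $T_i$, so $0$ is not in the closure of $T_i$ in $\B$. The
rest of $\Lambda$ is a finite set of positive integers. Hence
$0\notin\overline\Lambda$, and $\Lambda$ is not dense.

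It is enough to prove \eqref{sidon} for $P$ with spectrum in $\Lambda_{>N}$,
because each of the finitely many other terms is bounded by $\|P\|_\infty$. Let
$P_i$ be the part of $P$ with spectrum in $T_i$. Solving \eqref{kron} with phases
such that $a_\lambda e(\theta_\lambda)=|a_\lambda|$ gives
\[
\|P_i\|_\infty\ge\re P_i(t)\ge\cos\frac\pi4\,\sum_{\lambda\in T_i}|a_\lambda| .
\]
For $j\ne i$, let $t_{ij}$ solve \eqref{kron} with phases $0$ on $T_i$ and
$\frac12$ on $T_j$. Take $h\in C^\infty(\T)$ equal to $1$ on
$[-\frac18,\frac18]$ and to $0$ on $[\frac38,\frac58]$. The Fourier series of
$h$ converges absolutely, so $\prod_{j\ne i}h(nt_{ij})=\hat\nu_i(n)$ for a
measure $\nu_i$, which does not depend on $P$. We have $\hat\nu_i=1$ on $T_i$
and $\hat\nu_i=0$ on the other $T_j$. Therefore $P_i=P*\nu_i$, and
\eqref{sidon} holds with $C=\sqrt2\sum_i\|\nu_i\|$. \qed

\head{Proof of Theorem 2.}
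Probability enters only through the next statement.

\begin{proposition}
Let $n\varpi_n\to\infty$. Almost surely, no measure on $\T$ whose Fourier
coefficients vanish on a tail of $\Lambda$ has an atom.
\end{proposition}

\begin{proof}
All sums start at an index $n_0\ge2$ from which $n\varpi_n\ge1$. Put
\[
b_n=\frac1{n\varpi_n},\qquad X_n=b_n\beta_n-\frac1n,\qquad
S_N(t)=\sum_{n\le N}X_ne(nt).
\]
Then $b_n\to0$, and the $X_n$ are independent and centered, with
$|X_n|\le b_n\le1$ and $\E X_n^2\le b_n/n$. We first check that a.s.\
$\|S_N\|_\infty=o(\log N)$.

Fix an integer $q\ge1$. Let $Y$ be one of $\pm\re S_N(t)$, $\pm\im S_N(t)$, so
that $Y=\sum y_nX_n$ with constants $y_n\in[-1,1]$. The inequality
$e^x\le1+x+x^2$ $(|x|\le1)$ gives $\E e^{qy_nX_n}\le\exp(q^2b_n/n)$ when
$qb_n\le1$. For the finitely many other $n$ we use the bound $e^q$. As
$\sum_{n\le N}b_n/n=o(\log N)$, we have for large $N$, uniformly in $t$,
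\[
\E e^{qY}\le N,\qquad\text{hence}\qquad \pr(qY>5\log N)\le N^{-4}.
\]
Apply this at the $N^2$ points $t=j/N^2$, and note that
$\|S_N'\|_\infty\le2\pi N^2$. By the Borel--Cantelli lemma, a.s.\
$\|S_N\|_\infty\le10q^{-1}\log N+\pi$ for large $N$. Since $q$ is arbitrary,
this is the required estimate.

The series $\sum e(nt)/n$ converges for $t\ne0$. Consequently, a.s., the
polynomials
\[
Q_N(t)=\frac1{\log N}\sum_{n\le N}b_n\beta_ne(nt)
=\frac1{\log N}\sum_{n\le N}\frac{e(nt)}n+\frac{S_N(t)}{\log N}
\]
are uniformly bounded, tend to $1$ at $t=0$, and tend to $0$ at every other
point. On this event, dominated convergence gives, for every measure $\mu$ and
every $s\in\T$,
\[
\mu(\{s\})=\lim_N\int Q_N(s-t)\,d\mu(t)
=\lim_N\frac1{\log N}\sum_{n\le N}b_n\beta_n\hat\mu(n)e(ns).
\]
If $\hat\mu$ vanishes on a tail of $\Lambda$, the last sum is eventually
constant and the limit is $0$.
\end{proof}

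From now on $\Lambda$ is any fixed set satisfying the conclusion of
Proposition 2.

\head{Proof that $\Lambda$ is a set of analyticity.}
For a function $u$ on a set $E\subset\Z$, put
\[
\|u\|_E=\inf\{\|\mu\|:\hat\mu=u\text{ on }E\}\in[0,\infty].
\]
By weak-$*$ compactness, $\|u\|_E$ is the supremum of $\|u\|_{E'}$ over the
finite sets $E'\subset E$. If $\nu$ is a discrete measure and $\hat\mu=\hat\nu$
on a tail $T$, then $\mu-\nu$ has no atoms, so $\|\mu\|=\|\nu\|+\|\mu-\nu\|$.
Thus
\begin{equation}\label{iso}
\|\hat\nu\|_T=\|\nu\|\qquad\text{for every discrete $\nu$ and every tail $T$.}
\end{equation}
This identity lets us run on $\Lambda$ the classical argument of Helson, Kahane,
Katznelson and Rudin (\cite{HKKR}, \cite[Chapter 6]{Ru}), which we give in full.
Let $F$ operate. After a dilation we may assume that it is defined on $[-1,1]$.

\smallskip\noindent
1) \emph{Large exponentials.} Let $\rho$ be the sum of the moduli of the Fourier
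coefficients of $e^{i\cos2\pi t}$. Their squares add up to $1$, and at least two
are nonzero because the function is even and nonconstant. So $\rho>1$. Take
$1,t_1,t_2,\dots$ linearly independent over $\mathbb Q$, and set
$\psi_k(n)=\frac1k\sum_{j=1}^k\cos2\pi nt_j$. Then $\|\psi_k\|_\Z\le1$. The
integer combinations of the $t_j$ are distinct in $\T$, so
$e^{\pm ik\psi_k(n)}=\prod_{j\le k}e^{\pm i\cos2\pi nt_j}$ is the transform of a
discrete measure of norm $\rho^k$. By \eqref{iso},
\begin{equation}\label{exp}
\|e^{\pm ik\psi_k}\|_T=\rho^k\qquad\text{for every tail $T$ and every $k\ge1$.}
\end{equation}

\smallskip\noindent
2) \emph{Boundedness.} There are a tail $T$, $\delta\in(0,1)$ and $M<\infty$
such that
\begin{equation}\label{ball}
\|F\circ u\|_T\le M\qquad\text{whenever $u$ is real and }\|u\|_T<\delta .
\end{equation}
Otherwise, starting from $N_0=1$, we can choose successively measures $\mu_j$
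and integers $N_j>2N_{j-1}$ such that $\|\mu_j\|<2^{-j}$, $\hat\mu_j$ is real on
$E_j=\Lambda\cap(2N_{j-1},N_j]$, and $\|F\circ\hat\mu_j\|_{E_j}>j$. Let $V_N$ be
the de la Vall\'ee Poussin kernel: $\|V_N\|_1\le3$, $0\le\hat V_N\le1$,
$\hat V_N(n)=1$ for $|n|\le N$, and $\hat V_N(n)=0$ for $|n|\ge2N$. The real
sequence
\[
\varphi=\re\sum_{j\ge1}(\hat V_{N_j}-\hat V_{N_{j-1}})\,\hat\mu_j
\]
belongs to $A(\Z)$, satisfies $|\varphi|\le1$, and equals $\hat\mu_j$ on $E_j$.
So $F\circ\varphi=\hat g$ on $\Lambda$ for some $g\in L^1(\T)$, and $\|g\|_1>j$
for all $j$, which is absurd.

\smallskip\noindent
3) \emph{Continuity.} The norms $\|\mathbf 1_S\|_T$, for finite $S\subset T$,
are unbounded. Indeed, if they were at most $L$, convexity would give
$\|u\|_E\le L$ for $0\le u\le1$ and finite $E\subset T$. Then $\|u\|_T\le4L$ for
all complex $u$ with $|u|\le1$, contrary to \eqref{exp}. Now fix $|x|<\delta$
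and a finite $S\subset T$. For small real $y$, \eqref{ball} applies to
$x+y\mathbf 1_S$ and to the constant $x$. By subtraction,
\[
|F(x+y)-F(x)|\;\|\mathbf 1_S\|_T\le2M .
\]
Hence $F$ is continuous on $(-\delta,\delta)$.

\smallskip\noindent
4) \emph{Analyticity.} The function $G(x)=F(\frac\delta3\sin x)$ is continuous
and $2\pi$-periodic. Let $k\ne0$ and $\psi=\psi_{|k|}$. Since
$\|e^{\pm i\psi}\|_\Z\le e$, we have $\|\sin(x+\psi)\|_T\le e<3$, and so
$\|G(x+\psi)\|_T\le M$ for all real $x$. In the identity
\[
\hat G(k)\,e^{ik\psi}=\frac1{2\pi}\int_0^{2\pi}G(x+\psi)\,e^{-ikx}\,dx ,
\]
take norms on the finite subsets of $T$. With \eqref{exp} this yields
$|\hat G(k)|\le M\rho^{-|k|}$. Therefore $G$ is analytic, and so is
$F(y)=G(\arcsin(3y/\delta))$ for $|y|<\delta/3$.

\head{Proof of the density in $\B$.}
Suppose that $\Lambda$ misses a nonempty open subset of $\B$. If $U$ is a small
open neighborhood of $0$, a translate of $\mathbf 1_U*\mathbf 1_U$ vanishes on
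$\Lambda$. This function is continuous and nonzero, and by Parseval's formula
its Fourier series converges absolutely. Its restriction to $\Z$ is thus the
transform of a nonzero discrete measure on $\T$, contrary to Proposition 2. This
completes the proof of Theorem 2. \qed

\head{Remarks on the closure of $\Lambda$ in the Bohr group.}
The partition $T_1,\dots,T_K$ gives more than Theorem 1 states, and it bears on
the questions with which \cite{KK} ends.

First, under the hypothesis of Theorem 1, $\overline\Lambda$ a.s.\ has Haar
measure zero; this was left open in \cite{KK}. It suffices to treat an infinite
$T_i$. For each $\lambda\in T_i$, solve \eqref{kron} with phase $\frac12$ at
$\lambda$ and $0$ elsewhere. The characters so obtained are distinct, and each
has real part at least $1/\sqrt2$ on $\overline{T_i}$, except at one point. If
$m$ is the Haar measure of $\overline{T_i}$, the indicator function of
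$\overline{T_i}$ thus has infinitely many Fourier coefficients of modulus at
least $m/\sqrt2$. Bessel's inequality forces $m=0$.

Second, $\Lambda$ is then a.s.\ an $I_0$ set: every bounded function on it
extends continuously to $\B$. Indeed, let $X$ and $Y$ be disjoint subsets of
$\Lambda_{>N}$. The phases $0$ and $\frac12$ show that $X\cap T_i$ and
$Y\cap T_j$ have disjoint closures for all $i,j$, and so $X$ and $Y$ have
disjoint closures. Every indicator function on $\Lambda_{>N}$ therefore extends
continuously to $\overline{\Lambda_{>N}}$. By uniform approximation and Tietze's
theorem, $\Lambda_{>N}$ is an $I_0$ set. Finally, the union of an $I_0$ set of
integers with a finite set is again $I_0$, by a theorem of Ryll-Nardzewski
\cite{RN}.

\renewcommand{\refname}{\normalfont\itshape References}
\end{document}
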